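\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title[Equivalence of LP scattered linear sets]{On the equivalence of Lunardon-Polverino scattered linear sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang, Zhou and Zullo determined in 2022 when two Lunardon-Polverino linear sets of $\PG(1,q^n)$ are equivalent, and they described the automorphism groups of these sets. We give a short proof for all $n\geq4$, which uses only the expansion of a determinant and Hilbert's Theorem 90. We also correct two points in the original statements. For $n=3$ all the linear sets of the family are equivalent, and for $n\geq 4$ a norm condition has to be added to the description of the automorphisms.
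\end{abstract}
\maketitle

\section{Introduction}

A linear set need not determine the subspace that defines it. For this reason it is often difficult to find its symmetries, or to tell it apart from another linear set, even when the same questions about subspaces are easy.

Let $q=p^r$ with $p$ prime. An $n$-dimensional $\fq$-subspace $U$ of $\fqn^2$ defines the \emph{linear set}
\[ L_U=\{\langle \mathbf u\rangle_{\fqn} : \mathbf u\in U\setminus\{\mathbf 0\}\}\subseteq \PG(1,q^n). \]
Following \cite{BL}, $L_U$ is \emph{scattered} if it has $(q^n-1)/(q-1)$ points. Two linear sets are \emph{equivalent} if they lie in the same orbit of $\PGamL(2,q^n)$, and $\Aut(L_U)$ is the stabilizer of $L_U$ in this group. If $L_U$ misses $\langle(0,1)\rangle_{\fqn}$, then $U$ is the graph $U_h=\{(x,h(x)):x\in\fqn\}$ of a $q$-polynomial $h$. We then write $L_h$ for $L_U$, and we call $h$ scattered if $L_h$ is. The \emph{Lunardon-Polverino linear sets}, found in \cite{LP} and generalized in \cite{LMPT,Sheekey}, are the sets $L_f$ with
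\begin{equation}\label{eq:f}
 f=X^{q^s}+\theta X^{q^{n-s}},\qquad \gcd(s,n)=1,\qquad N_{q^n/q}(\theta)\notin\{0,1\}.
\end{equation}

Csajb\'ok and Zanella \cite{CsZ} sorted these sets into equivalence classes for $n=4$. The general case is the main theorem of Tang, Zhou and Zullo \cite{TZZ}. Their proof extracts relations between coefficients from power sums of $f(x)/x$. It then follows a recurrence for the inverse of a trinomial through the cases $s\equiv\pm t,\pm2t,\pm3t \pmod n$ and a generic case, where $s$ and $t$ are the parameters of the two sets.

Another approach, going back to Csajb\'ok, Marino and Polverino \cite{CMP}, is to list the subspaces that define a linear set and then to compare subspaces. For \eqref{eq:f} the list was found for small $n$ in \cite{CMP,CMP5,CMZ}. For arbitrary $n$ it follows, as observed in \cite{GGLT}, from a general classification by Pepe \cite{Pepe}, which builds on Loewy's work \cite{Loewy} on principal minors. The comparison of the subspaces belongs to the equivalence theory of twisted Gabidulin codes \cite{Sheekey,LTZ}. The theorem can therefore also be reached by combining two substantial results.

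In this paper we follow the second approach, but we replace each of those results by a short direct argument. To list the subspaces, we remove the unwanted coefficients in one induction on the leading blocks of a Dickson matrix (Lemma \ref{le:subspaces}). To compare them, we reuse the identity which shows that $f$ is scattered; a single coefficient of it gives $s=t$ (Lemma \ref{le:compare}). Neither argument distinguishes cases according to $s$ and $t$, and no result of the papers above is assumed. The idea of working with principal minors of Dickson matrices is taken from \cite{Pepe}.

The theorems of \cite{TZZ} are stated for $n\geq 3$. We prove the equivalence criterion exactly as stated there for every $n\geq4$. For $n=3$ it is false, and we prove the correct statement. The automorphism groups need a correction as well; see Remark \ref{re:corrections}. Finally, we deduce the number of equivalence classes.

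\section{Auxiliary results}

Throughout, $n\geq3$, $f$ is as in \eqref{eq:f}, and $\sigma$ is the automorphism $x\mapsto x^{q^s}$ of $\fqn$. Every $\fq$-linear map of $\fqn$ is given by a unique \emph{$\sigma$-polynomial} $h=\sum_i h_iX^{\sigma^i}$, with indices modulo $n$. In particular $f=X^\sigma+\theta X^{\sigma^{-1}}$. We identify $\langle(1,z)\rangle_{\fqn}$ with $z$, so that $L_h=\{h(x)/x: x\in\fqn^*\}$. The collineation $(M,\tau)$, with $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $\tau\in\Aut(\fqn)$, acts as $z\mapsto (c+dz^\tau)/(a+bz^\tau)$.

Put
\[ w=\gcd(n,2),\qquad N=N_{q^n/q},\qquad \nu=N_{q^n/q^w}. \]
The fixed fields of $\sigma$ and $\sigma^2$ are $\fq$ and $\F_{q^w}$. Hence, by Hilbert's Theorem 90,
\begin{equation}\label{eq:H90}
 \ker N=\{\lambda^{\sigma-1}:\lambda\in\fqn^*\},\qquad \ker\nu=\{\lambda^{\sigma^2-1}:\lambda\in\fqn^*\}.
\end{equation}

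We begin with the well known fact that $f$ is scattered, in a form that will be used again.

\begin{lemma}\label{le:identity}
The $\fq$-linear map $T(z)=z-\theta z^{\sigma^{-1}}$ is a bijection of $\fqn$, and
\begin{equation}\label{eq:identity}
 xf(y)-yf(x)=T(xy^\sigma-x^\sigma y)\qquad\text{for all }x,y\in\fqn.
\end{equation}
In particular, $f$ is scattered.
\end{lemma}
\begin{proof}
A nonzero root of $T$ would give $N(\theta)=1$, and \eqref{eq:identity} is checked by expanding. So, for nonzero $x$ and $y$, we have $f(x)/x=f(y)/y$ exactly when $xy^\sigma=x^\sigma y$, that is, when $x/y\in\fq$.
\end{proof}

The \emph{Dickson matrix} of $h$ is $D_h=(h_{j-i}^{\sigma^i})_{0\leq i,j<n}$. The \emph{adjoint} of $f$ is
\[ \hat f=\theta^\sigma X^\sigma+X^{\sigma^{-1}}=\theta^\sigma f',\qquad\text{where } f'=X^\sigma+\theta^{-\sigma}X^{\sigma^{-1}}. \]
Note that $f'$ is again of the form \eqref{eq:f}, and that $D_{\hat f}$ is the transpose of $D_f$. The next lemma is the easy, scattered case of a criterion in \cite{Pepe}. Its last assertion is a case of \cite[Lemma 2.6]{BGMP}.

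\begin{lemma}\label{le:minors}
Two scattered $\sigma$-polynomials define the same linear set if and only if their Dickson matrices have equal corresponding principal minors. In particular, $L_{\hat f}=L_f$.
\end{lemma}
\begin{proof}
Order the integers $1,q,\dots,q^{n-1}$ as $e_0,\dots,e_{n-1}$ so that $x^{e_i}=x^{\sigma^i}$ on $\fqn$, and put
\[ \chi_h(Z)=\det\left(\diag(Z^{e_0},\dots,Z^{e_{n-1}})-D_h\right). \]
This polynomial is monic of degree $(q^n-1)/(q-1)$. Different subsets of $\{e_0,\dots,e_{n-1}\}$ have different sums, so $\chi_h$ lists the principal minors of $D_h$, up to sign, as its coefficients. If $h(x)=zx$ with $x\neq0$, then the matrix above, evaluated at $z$, annihilates the column $(x^{\sigma^i})_i$. Thus $\chi_h$ vanishes on $L_h$. For scattered $h$, comparing degrees gives $\chi_h=\prod_{z\in L_h}(Z-z)$, which proves the criterion. It applies to $f$ and $\hat f=\theta^\sigma f'$ by Lemma \ref{le:identity}.
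\end{proof}

Call a matrix $(a_{ij})$ of order $m\geq3$ \emph{cyclic} if $a_{ij}=0$ unless $j\equiv i\pm1\pmod m$. Its \emph{cycle products} are $\pi^+=\prod_i a_{i,i+1}$ and $\pi^-=\prod_i a_{i+1,i}$, with indices modulo $m$. Reading such products from principal minors is a standard device; see e.g.\ \cite{BU}.

\begin{lemma}\label{le:cyclic}
The principal minors of a cyclic matrix determine the unordered pair $\{\pi^+,\pi^-\}$.
\end{lemma}
\begin{proof}
The elements $\mu_i=-a_{i,i+1}a_{i+1,i}$ are principal minors, and $\pi^+\pi^-=\prod_i(-\mu_i)$. A permutation that moves every index by $\pm1$ is either a product of disjoint transpositions $(i\ \,i+1)$ or one of the two rotations. In the determinant, permutations of the first kind contribute products of the $\mu_i$, and the rotations contribute $(-1)^{m-1}(\pi^++\pi^-)$. So $\pi^++\pi^-$ is determined too.
\end{proof}

\section{Equivalence and automorphism groups of Lunardon-Polverino linear sets}

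Exchanging the two terms of \eqref{eq:f} and dividing by $\theta$ replaces $(s,\theta)$ by $(n-s,1/\theta)$ and gives an equivalent linear set. So from now on we consider
\[ f=X^{q^s}+\theta X^{q^{n-s}},\qquad g=X^{q^t}+\delta X^{q^{n-t}}, \]
where $1\leq s,t<n/2$, $\gcd(s,n)=\gcd(t,n)=1$ and $N(\theta),N(\delta)\notin\{0,1\}$. We prove the following versions of \cite[Theorems 3.1 and 3.2]{TZZ}.

\begin{theorem}\label{th:equivalence}
Let $n\geq4$. Then $L_f$ and $L_g$ are equivalent if and only if $s=t$ and, for some $\tau\in\Aut(\fqn)$,
\begin{itemize}
\item[(a)] $n$ is odd and $N_{q^n/q}(\theta)\in\{N_{q^n/q}(\delta^\tau),N_{q^n/q}(1/\delta^\tau)\}$, or
\item[(b)] $n$ is even and $N_{q^n/q^2}(\theta)\in\{N_{q^n/q^2}(\delta^\tau),N_{q^n/q^2}(1/\delta^\tau)\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:automorphisms}
We have $\Aut(L_f)=\mathcal D$ for $n>4$ and $\Aut(L_f)=\mathcal D\cup\mathcal C$ for $n=4$, where
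\begin{align*}
\mathcal D&=\left\{z\mapsto dz^\tau : d^{\sigma+1}=(\theta/\theta^\tau)^\sigma,\ N(d)\in\{1,N(\theta)\}\right\},\\
\mathcal C&=\left\{z\mapsto d\,(\theta^q-\theta^{-q^3})^\tau/z^\tau : d^{q+1}=-\theta^{\tau+q},\ N(d)\in\{1,N(\theta)\}\right\},
\end{align*}
and $\tau$ ranges over $\Aut(\fqn)$. If $\eta$ is the number of $\tau$ with $\nu(\theta^\tau)\in\{\nu(\theta),1/\nu(\theta)\}$, then for $n\geq 4$
\[
\#\Aut(L_f)=\begin{cases}
\eta, & 2\nmid n,\ N(\theta)\neq-1;\\
2\eta, & 2\nmid n,\ N(\theta)=-1;\\
(q+1)\eta, & 2\mid n,\ n>4;\\
2(q+1)\eta, & n=4.
\end{cases}
\]
\end{theorem}

The remaining value of $n$ behaves differently. The first assertion below is known \cite{LVdV}.

\begin{proposition}\label{pr:three}
Let $n=3$. Then every $L_f$ is equivalent to $P=\{z:N(z)=1\}$. The group $\Aut(P)$ consists of the $6r(q^2+q+1)$ maps $z\mapsto d(z^\tau)^{\pm1}$ with $N(d)=1$ and $\tau\in\Aut(\F_{q^3})$.
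\end{proposition}

\begin{remark}\label{re:corrections}
These statements differ from those in the arXiv version of \cite{TZZ} in two ways.

(1) There the theorems include $n=3$. But for $n=3$, $q=5$, $N(\theta)=2$ and $N(\delta)=4$, condition (a) fails, while $L_f$ and $L_g$ are equivalent by Proposition \ref{pr:three}.

(2) There $\mathcal D$ and $\mathcal C$ are defined without the condition on $N(d)$, and the order is given as $2\eta$ whenever $n$ and $q$ are odd. The condition cannot be dropped. Suppose that $n$ and $q$ are odd and $N(\theta)\neq-1$. Then $L_f$ has odd size and does not contain $0$, so $z\mapsto-z$ does not preserve it. Yet $d=-1$ satisfies $d^{\sigma+1}=1$. For $n\geq4$ the orders given in \cite{TZZ} agree with ours in all other cases.
\end{remark}

The two theorems rest on three lemmas. The first one lists the subspaces that define $L_f$.

\begin{lemma}\label{le:subspaces}
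Let $n\geq4$. For a $\sigma$-polynomial $h$ the following are equivalent:
\begin{itemize}
\item[(i)] $L_h=L_f$;
\item[(ii)] $h=uX^\sigma+vX^{\sigma^{-1}}$ with $uv^\sigma=\theta^\sigma$ and $N(u)\in\{1,N(\theta)\}$;
\item[(iii)] $U_h=\lambda^{-1}U_f$ or $U_h=\lambda^{-1}U_{\hat f}$ for some $\lambda\in\fqn^*$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume (i). By Lemmas \ref{le:identity} and \ref{le:minors}, $D_h$ and $D_f$ have the same principal minors. Those of orders one and two give $h_0=0$ and $h_1h_{-1}^\sigma=\theta^\sigma$. In particular $h_1,h_{-1}\neq0$.

We show by induction that $h_m=h_{-m}=0$ for $2\leq m\leq n-2$. Suppose that $h_j=h_{-j}=0$ for $2\leq j<m$. Then the leading blocks of order $m+1$ of $D_h$ and of $D_f$ are cyclic. The cycle products of the first block are
\[ h_1^{1+\sigma+\dots+\sigma^{m-1}}\,h_{-m}^{\sigma^m}\qquad\text{and}\qquad h_m\,h_{-1}^{\sigma+\dots+\sigma^m}. \]
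Those of the second block are both zero, because $m\not\equiv\pm1\pmod n$. Lemma \ref{le:cyclic} gives $h_m=h_{-m}=0$.

Hence $D_h$ itself is cyclic, and Lemma \ref{le:cyclic} now gives $\{N(h_1),N(h_{-1})\}=\{1,N(\theta)\}$. This proves (ii).

Assume (ii). By \eqref{eq:H90}, $u=\lambda^{\sigma-1}$ or $u=\theta^\sigma\lambda^{\sigma-1}$ for some $\lambda$. Solving $uv^\sigma=\theta^\sigma$ for $v$, we find $h=\lambda^{-1}f(\lambda X)$ or $h=\lambda^{-1}\hat f(\lambda X)$, respectively, which is (iii). Finally, (iii) implies (i) because $L_{\hat f}=L_f$.
\end{proof}

The second lemma compares the subspaces. Its comparison of coefficients in a bilinear identity is in the spirit of the classical treatment of isotopisms of twisted fields \cite{Albert}.

\begin{lemma}\label{le:compare}
Let $n\geq4$, and suppose that $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL(2,q^n)$ maps $U_g$ onto $U_f$. Then $s=t$, and either
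\begin{itemize}
\item[(i)] $b=c=0$ and $\nu(\delta)=\nu(\theta)$, or
\item[(ii)] $n=4$, $a=d=0$ and $\nu(\delta)=\nu(\theta)^{-\sigma}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $k=aX+bg=\sum_i k_iX^{\sigma^i}$. It is nonzero and has at most three terms. The hypothesis says that $M$ sends $(x,g(x))$ to $(k(x),f(k(x)))$. Taking the determinant of two such vectors and using \eqref{eq:identity}, we get
\[ k(x)k(y)^\sigma-k(x)^\sigma k(y)=T^{-1}\bigl(\det M\cdot(xg(y)-yg(x))\bigr) \]
for all $x,y\in\fqn$. As $T^{-1}$ is a $q$-polynomial, the right-hand side involves only monomials $x^{q^i}y^{q^j}$ with $j-i\equiv\pm t\pmod n$. The $n^2$ monomials $x^{q^i}y^{q^j}$, $0\leq i,j<n$, are linearly independent functions. If $s\neq t$, then $s\not\equiv\pm t\pmod n$, so the coefficient of $x^{\sigma^i}y^{\sigma^{i+1}}$ on the left vanishes:
\[ k_i^{\sigma+1}=k_{i-1}^\sigma k_{i+1}\qquad\text{for all }i. \]
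Then $k_i\neq0$ implies $k_{i+1}\neq0$, and $k$ has $n\geq4$ terms. This contradiction proves $s=t$.

Now compare coefficients in $f(aX+bg)=cX+dg$. Since $\pm2\not\equiv0,\pm1\pmod n$, we obtain
\[ d=a^\sigma,\qquad d\delta=\theta a^{\sigma^{-1}},\qquad c=(b\delta)^\sigma+\theta b^{\sigma^{-1}},\qquad b^\sigma X^{\sigma^2}+\theta(b\delta)^{\sigma^{-1}}X^{\sigma^{-2}}=0. \]
If $a\neq0$, the first two equations give $\delta=\theta a^{\sigma^{-1}-\sigma}$, so $\nu(\delta)=\nu(\theta)$. If $b\neq0$, the two terms of the last equation must cancel. Then $n=4$ and $b^\sigma=-\theta(b\delta)^{\sigma^{-1}}$, so $\nu(\delta)=\nu(\theta)^{-\sigma}$. The two conclusions together would give $N(\theta)=\nu(\theta)^{1+\sigma}=1$. Hence either $b=0$, and then $c=0$, or $a=0$, and then $d=0$.
\end{proof}

The third lemma counts the diagonal equivalences. Its use of Hilbert's Theorem 90 and of the adjoint follows the sufficiency proof in \cite{TZZ}.

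\begin{lemma}\label{le:diagonal}
Let $n\geq4$ and $s=t$. Then $L_{dg}=L_f$ if and only if
\[ d^{\sigma+1}=(\theta/\delta)^\sigma\qquad\text{and}\qquad N(d)\in\{1,N(\theta)\}. \]
There is a solution with $N(d)=1$ if and only if $\nu(\delta)=\nu(\theta)$, and one with $N(d)=N(\theta)$ if and only if $\nu(\delta)=\nu(\theta)^{-\sigma}$. When solutions of one of these two kinds exist, there are $(q^w-1)/(q-1)$ of that kind.
\end{lemma}
\begin{proof}
The criterion is Lemma \ref{le:subspaces}(ii) for $h=dg$. By \eqref{eq:H90} we may write $d=\lambda^{\sigma-1}$ or $d=\theta^\sigma\lambda^{\sigma-1}$, according to the kind. The equation becomes
\[ \lambda^{\sigma^2-1}=(\theta/\delta)^\sigma\qquad\text{or}\qquad\lambda^{\sigma^2-1}=(\theta^\sigma\delta)^{-\sigma}, \]
and \eqref{eq:H90} gives the conditions for solvability. The solutions $\lambda$ form a coset of $\F_{q^w}^*$, and $d$ determines $\lambda$ up to a factor in $\fq^*$.
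\end{proof}

We can now prove the results stated at the start of this section. For $\tau\in\Aut(\fqn)$, let $g^\tau=X^{q^t}+\delta^\tau X^{q^{n-t}}$, so that $\tau$ maps $U_g$ onto $U_{g^\tau}$.

\begin{proof}[Proof of Theorem \ref{th:equivalence}]
Replacing $\tau$ by $\tau\sigma^{\pm1}$ in the second alternative, we see that (a) and (b) together amount to
\begin{equation}\label{eq:criterion}
 \nu(\delta^\tau)\in\{\nu(\theta),\nu(\theta)^{-\sigma}\}\qquad\text{for some }\tau\in\Aut(\fqn).
\end{equation}
If $s=t$ and \eqref{eq:criterion} holds, then Lemma \ref{le:diagonal}, applied to $g^\tau$, provides a map $z\mapsto dz^\tau$ from $L_g$ onto $L_f$.

Conversely, let $(M,\tau)$ map $L_g$ onto $L_f$. The subspace $MU_{g^\tau}$ defines $L_f$, so it is the graph of a $\sigma$-polynomial. By Lemma \ref{le:subspaces} it is a scalar multiple of $U_f$ or of $U_{\hat f}=\diag(1,\theta^\sigma)U_{f'}$. Hence, for some diagonal matrix $E$, the matrix $EM$ maps $U_{g^\tau}$ onto $U_f$ or $U_{f'}$. Passing from $f$ to $f'$ only interchanges $\nu(\theta)$ and $\nu(\theta)^{-\sigma}$. In both cases, therefore, Lemma \ref{le:compare} gives $s=t$ and \eqref{eq:criterion}.
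\end{proof}

\begin{proof}[Proof of Theorem \ref{th:automorphisms}]
Let $(M,\tau)\in\Aut(L_f)$. In the previous proof, with $g=f$, Lemma \ref{le:compare} also shows that $EM$ is diagonal, or else $n=4$ and $EM$ is antidiagonal. The same then holds for $M$.

By Lemma \ref{le:diagonal} with $\delta=\theta^\tau$, the automorphisms with $M$ diagonal form the group $\mathcal D$, and
\[ \#\mathcal D=\frac{q^w-1}{q-1}\Bigl(\#\{\tau:\nu(\theta^\tau)=\nu(\theta)\}+\#\{\tau:\nu(\theta^\tau)=1/\nu(\theta)\}\Bigr). \]
Here we have replaced $\tau$ by $\tau\sigma^{-1}$ in the second set. Since $\nu(\theta)\neq1$, the two sets are disjoint unless $\nu(\theta)=-1$, in which case they coincide. This exception requires $n$ to be odd, for otherwise $N(\theta)=(-1)^{q+1}=1$. This settles $n>4$.

Let $n=4$, so that $s=1$. As in \cite{TZZ}, put $\rho=\theta^q-\theta^{-q^3}$, which is nonzero because $N(\theta)\neq1$. Direct substitution shows that $f^{-1}=\rho^{-1}(X^q-\theta^{-q^3}X^{q^3})$. Thus $z\mapsto d\rho^\tau/z^\tau$ maps $L_f$ onto $L_{dg}$, where $g=X^q+\delta X^{q^3}$ and $\delta=-\theta^{-\tau q^3}$. By Lemma \ref{le:diagonal}, the automorphisms with $M$ antidiagonal form the set $\mathcal C$. When $\tau$ is the identity we have $\nu(\delta)=\nu(\theta)^{-q}$, so the same lemma shows that $\mathcal C$ is nonempty. It is then a coset of $\mathcal D$, and $\#\Aut(L_f)=2\,\#\mathcal D$.
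\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:three}]
Here $s=1$ and
\[ f(x^q-\theta^{q^2}x^{q^2})=x^{q^2}-\theta^{q+1}x^q. \]
So the matrix $\left(\begin{smallmatrix}1&-\theta^{q^2}\\-\theta^{q+1}&1\end{smallmatrix}\right)$, whose determinant is $1-N(\theta)\neq0$, maps $\{(x^q,x^{q^2}):x\in\F_{q^3}\}$ onto $U_f$. The former subspace defines $P$.

The listed maps preserve $P$ and include the field automorphisms, so it remains to consider a projectivity $z\mapsto(c+dz)/(a+bz)$ preserving $P$. Put $e=1+q+q^2$. The polynomial $(c+dZ)^e-(a+bZ)^e$ vanishes on $P$, so it is a scalar multiple of $Z^e-1$. Its coefficients at $Z$ and $Z^{1+q}$ give
\[ dc^{q+q^2}=ba^{q+q^2},\qquad d^{1+q}c^{q^2}=b^{1+q}a^{q^2}. \]
If these quantities were nonzero, division would give $d/c=b/a$, which is impossible. Hence $cd=ab=0$, and the projectivity is $z\mapsto d'z^{\pm1}$ for some $d'$. As $1\in P$, we have $N(d')=1$.
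\end{proof}

\section{The number of equivalence classes}

Let $\Lambda(n,q)$ be the number of equivalence classes of Lunardon-Polverino linear sets in $\PG(1,q^n)$, where $q>2$. Proposition \ref{pr:three} gives $\Lambda(3,q)=1$. For $n\geq4$ this number is computed in \cite[Section 4]{TZZ} by listing orbits subfield by subfield. Burnside's lemma gives it in another form, in which $\varphi$ is Euler's function.

\begin{corollary}
For $n\geq4$ and $q=p^r>2$,
\[
\Lambda(n,q)=\frac{\varphi(n)}{4wr}\sum_{i=0}^{wr-1}\sum_{\varepsilon=\pm1}\left(\gcd(p^i+\varepsilon,\,q^w-1)-\gcd\Bigl(p^i+\varepsilon,\,\frac{q^w-1}{q-1}\Bigr)\right).
\]
\end{corollary}
\begin{proof}
There are $\varphi(n)/2$ choices of $s$. The values of $\nu(\theta)$ fill the complement, in the cyclic group $\F_{q^w}^*$, of its subgroup of order $(q^w-1)/(q-1)$. By Theorem \ref{th:equivalence}, the classes with a given $s$ correspond to the orbits on this complement of $(\mathbb Z/wr\mathbb Z)\times\{\pm1\}$, where $(i,\pm1)$ acts as $x\mapsto x^{\pm p^i}$. The summand above is the number of fixed points of $x\mapsto x^{-\varepsilon p^i}$, and the group has order $2wr$.
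\end{proof}

\end{document}
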